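\documentclass[11pt]{article}
\usepackage[top=1in, bottom=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ER}{Erd\H{o}s--R\'enyi\ }
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\SNR}{\operatorname{SNR}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Computational hardness of recovery\\ for correlated \ER graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two unlabeled graphs are obtained from an \ER graph $\mathbf G(n,p)$ by independently keeping each edge with probability $s$. We give an average-case reduction from planted dense subgraph recovery to the problem of matching a positive fraction of their vertices. To our knowledge this is the first reduction to the correlated \ER model from another planted problem; earlier evidence of hardness concerned restricted classes of algorithms. The reduction has two consequences when $n^{-2/3+\varepsilon}\le ps\le n^{-\varepsilon}$. First, if exhaustive search for a planted dense subgraph is optimal up to a constant in the exponent near its information threshold, then graph matching needs time $n^{\Omega(n)}$ at every constant multiple of its own threshold. This covers the partial recovery regime $p=n^{-\alpha+o(1)}$, $nps^2=O(1)$ for all $\alpha\in(0,1/3)$. Second, under a secret-leakage version of the planted dense subgraph recovery conjecture, polynomial-time algorithms fail even at polynomial factors above the threshold.
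\end{abstract}

\section{Introduction and main results}

Matching the vertices of two correlated networks is a basic task in de-anonymization \cite{NS09} and in computational biology \cite{SXB08}. Its standard mathematical model is the \emph{correlated \ER graph model} of \cite{PG11}. Fix $p,s\in(0,1]$ and sample $G_0\sim\mathbf G(n,p)$. Let $G_1$ and $G_2^*$ be conditionally independent subgraphs of $G_0$, each retaining every edge with probability $s$, and let $G_2$ be $G_2^*$ relabeled by a uniform permutation $\pi^*\in\operatorname S_n$. We denote the law of $(\pi^*,G_1,G_2)$ by $\mathcal P^*$. An estimator $\widehat\pi$ is judged by its overlap $\ov(\widehat\pi,\pi^*)=\#\{i:\widehat\pi(i)=\pi^*(i)\}$.

With unlimited computation the problem is well understood. When $ps=o(1)$, the relevant signal strength is
\[
\Lambda=\frac{nps^2\,(\log(1/p)-1+p)}{\log n}\,.
\]
For $p=n^{-o(1)}$, partial recovery becomes possible at $\Lambda=2$ \cite{WXY22}. For $p=n^{-\alpha+o(1)}$ and $nps^2=\lambda$ we have $\Lambda\to\alpha\lambda$, the threshold is again a constant \cite{DD23b}, and Du \cite{Du25} determined the optimal overlap for all but countably many $\alpha$. The estimators in these works search over permutations and take time $n^{\Theta(n)}$. It is widely believed that no efficient algorithm can replace them, but this belief has rested on lower bounds for particular families of algorithms. In this paper we connect it, by a reduction, to the hardness of a classical planted problem.

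For a finite set $\Omega$, a subset $S\subset\Omega$, and parameters $\nu\in(0,1)$ and $\theta\in(0,1/\nu]$, let $\mathbf G(\Omega,S,\nu,\theta)$ be the law of the union of two independent \ER graphs, one on $\Omega$ with density $\nu$ and one on $S$ with density $\theta\nu$. In the \emph{planted dense subgraph} problem $\operatorname{PDS}(N,k,\nu,\theta)$, the set $S$ is a uniform $k$-subset of $\Omega=[N]$. An algorithm \emph{solves} the problem if, with probability at least $0.99$, it outputs a $k$-set containing at least $0.99k$ elements of $S$. Write $h(x)=(1+x)\log(1+x)-x$ and
\[
I=\frac{k\nu\,h(\theta)}{\log N}\,,\qquad \SNR=\frac{k^2\theta^2\nu}{N}\,.
\]
In the sparse setting considered here, exhaustive search succeeds once $I$ exceeds an absolute constant (see Lemma~\ref{lem-disc}). For $k\gg\sqrt N$, the known efficient algorithms need $\SNR\gtrsim1$. We call a sequence of parameters with $N\to\infty$ \emph{subcritical} if, for some constant $c>0$,
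\[
N^{1/2+c}\le k\le N^{1-c}\qquad\text{and}\qquad \SNR\le N^{-c}\,.
\]
The \emph{PDS recovery conjecture} \cite{CX16,HWX15,BBH18} says that recovery in polynomial time is impossible along subcritical sequences. We use two variants of it. The first strengthens the time bound, but only near the information threshold.

\begin{conjecture}\label{conj-exp}
Along any subcritical sequence with $I=O(1)$, no algorithm with running time $N^{o(k)}$ solves $\operatorname{PDS}(N,k,\nu,\theta)$.
\end{conjecture}

The second keeps the polynomial time bound and places a promise on $S$. Given a partition $[k]=V_1\sqcup\dots\sqcup V_m$ into blocks of size $b$ or $b+1$, we call $\Omega=\bigsqcup_i V_i\times V_i$ a \emph{board}. A \emph{rook placement} is a set $S_\pi=\{(u,\pi(u)):u\in[k]\}$, where the permutation $\pi$ preserves every block. In \emph{rook PDS} on $\Omega$, the planted set is a uniform rook placement and $N=|\Omega|$.

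\begin{conjecture}\label{conj-rook}
Along any subcritical sequence of boards and parameters, no polynomial-time algorithm solves rook PDS.
\end{conjecture}

We discuss both conjectures in Section~\ref{subsec-related}. Call an algorithm a \emph{$\delta$-solver} if, on input $(G_1,G_2)$, it outputs a list of permutations, and with probability at least $\delta$ some member $\widehat\pi$ of the list has $\ov(\widehat\pi,\pi^*)\ge\delta n$. An algorithm \emph{achieves partial recovery} if, for some $\delta>0$, it is a $\delta$-solver for infinitely many $n$. Allowing lists only strengthens our lower bounds.

\begin{theorem}\label{thm-main}
Fix $\varepsilon>0$, and let $p=p(n)$ and $s=s(n)$ satisfy $n^{-2/3+\varepsilon}\le ps\le n^{-\varepsilon}$.
\begin{itemize}
\item[(i)] Suppose that $\Lambda=O(1)$. Under Conjecture~\ref{conj-exp}, no algorithm with running time $n^{o(n)}$ achieves partial recovery.
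\item[(ii)] Suppose that $ns^2(1-p)^2\le n^{-\varepsilon}(ps)^{-1/2}$. Under Conjecture~\ref{conj-rook}, no polynomial-time algorithm achieves partial recovery.
\end{itemize}
\end{theorem}

Take $p=n^{-\alpha+o(1)}$ with $0<\alpha<1/3$ and $nps^2=\lambda$, as in \cite{Du25}. Then $ps=n^{-(1+\alpha)/2+o(1)}$, so item (i) applies for every fixed $\lambda$. Conditionally, any positive fraction of the vertices costs $n^{\Omega(n)}$ time, while the optimal fraction costs $n^{O(n)}$. Item (i) also covers fixed $p\in(0,1)$ with $s^2=C\log n/n$, where even exact recovery is information-theoretically possible for large $C$ \cite{WXY22}. Since lists are allowed, it remains true for algorithms given $o(n\log n)$ bits of advice about $\pi^*$, such as $o(n)$ correctly matched seeds. For $p=n^{-\alpha+o(1)}$, item (ii) applies whenever $1\le nps^2\le n^{(1-3\alpha)/5-c}$ with $c>0$ fixed. This is a polynomial gap above the thresholds for partial and for exact recovery.

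Both items follow from the next theorem, which is unconditional.

\begin{theorem}\label{thm-reduction}
Fix $\varepsilon,\delta\in(0,1)$, and put $J=\lceil6/\varepsilon\rceil$ and $r=\lceil6/\delta\rceil$. There is $C_0=C_0(\delta)$ such that the following holds for all large $n$. Let $q=ps\in[n^{-1},n^{-\varepsilon}]$ and $s\le1/4$, and let $\theta\in(0,q^{-2}]$ satisfy
\begin{equation}\label{eq-theta}
\theta\ge16J^2(p^{-1}-1)\,,\qquad nq^2h(\theta)\ge C_0\log n\,.
\end{equation}
Put $k=rn$, $\nu=q^2$ and $b=\lfloor n^{-\varepsilon/4}q^{-1/2}\rfloor-1$. Then there is a board $\Omega$ with parameters $k,b$ and size $N\in[kb,k(b+1)]$ such that any $\delta$-solver with running time $T$ yields
\begin{itemize}
\item[(i)] an algorithm that solves $\operatorname{PDS}(N,k,\nu,\theta)$ in time $2^{O(n)}\,T$;
\item[(ii)] an algorithm that solves rook PDS on $\Omega$, with the same $\nu$ and $\theta$, in time $n^{O(1)}\,T$.
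\end{itemize}
\end{theorem}

In particular, to exclude $2^{O(n)}$-time matching algorithms in Theorem~\ref{thm-main}-(i), it is enough to assume that PDS cannot be solved in time $2^{O(k)}$.

The limits of these results are as follows. Each conjecture is a strengthening or a variant of the usual PDS recovery conjecture. We could not derive Theorem~\ref{thm-main} from that conjecture itself, nor from planted clique. Our method does not reach average degrees below $n^{1/3}$ or of order $n$, and it does not address detection.

\subsection{Related works}\label{subsec-related}

\noindent\textbf{Correlated \ER graphs}. The information thresholds for detection and recovery were found in \cite{WXY22,WXY23,DD23a,DD23b}. The balanced load description of the optimal overlap in \cite{Du25} was extended to inhomogeneous models in \cite{Vas26}. Efficient algorithms are known when the squared correlation exceeds Otter's constant \cite{MWXY23,CWY26}, and at every constant correlation when the degree is polynomial \cite{DL23}. In Theorem~\ref{thm-main} the correlation is polynomially small, so these algorithms do not apply.

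The closest earlier hardness result is due to Ding, Du and Li \cite{DDL25}. They show that polynomials of degree $O(1/\rho)$ fail at detection when the edge correlation is $\rho$, and they also treat sparse graphs below Otter's threshold. See \cite{Li25} for partial recovery and \cite{HJLL26} for geometric graphs. In the regime of \cite{Du25}, the bound of \cite{DDL25} suggests a running time of at least $\exp(n^{(1-\alpha)/2+o(1)})$. Passing from polynomials to general algorithms requires the low-degree conjecture, some forms of which are false \cite{HW21,BHJK25}. Reductions are known for robust graph isomorphism on specially constructed instances \cite{OWWZ14}, and $n^{\Omega(n)}$ lower bounds for worst-case subgraph isomorphism follow from the exponential time hypothesis \cite{CFG17}. Neither produces \ER graphs.

\medskip
\noindent\textbf{Planted dense subgraph and average-case reductions}. Reductions between planted problems were developed in \cite{BR13,MW15,HWX15,BBH18,BB20}. The PDS recovery conjecture is supported by low-degree lower bounds \cite{SW22,SW25}; see also \cite{BJ23}.

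We have not seen Conjecture~\ref{conj-exp} stated in this form. It is the analogue, for polynomially large planted sets, of the hypothesis that a planted clique of size $k=C\log N$ cannot be found in time $N^{o(k)}$ (compare \cite{MRS21}). It also agrees with the time--signal tradeoff predicted for sparse PCA \cite{DKWB24,BWZ23}. The heuristic reason is the following. A set of $\ell$ known planted vertices gives about $\ell\nu h(\theta)$ nats of information about each further vertex, and order $\log N$ nats are needed. When $I=O(1)$ this forces $\ell=\Omega(k)$, and guessing so many planted vertices costs $N^{\Omega(k)}$.

Conjecture~\ref{conj-rook} is in the spirit of the secret-leakage assumptions of Brennan and Bresler \cite{BB20}. Their $k$-partite promise places one planted vertex in each part of a known partition, and ours does so for two partitions at once. Their criterion for a harmless promise concerns the overlap of two independent planted sets. For rook placements, $\EE z^{|S\cap S'|}\le\exp((z-1)k/b)$ for $z\ge1$, because the number of fixed points of a uniform permutation has factorial moments at most one. As $k/b\approx k^2/N$, this is the bound that holds for uniform sets.

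\subsection{Intuitions and proof overview}

Our starting point is the classical product of two graphs \cite{BB76}. Its nodes are the pairs $(u,x)$, and $(u,x)$ is joined to $(v,y)$ when $uv\in E(G_1)$ and $xy\in E(G_2)$. The nodes $(u,\pi^*(u))$ span a subgraph of density $ps^2$, and the density elsewhere is $q^2$, where $q=ps$. This resembles PDS, but its $n^4$ entries are computed from $n^2$ bits and are highly dependent.

Suppose now that $\pi^*$ preserves blocks of size $b$, and keep only the nodes on the corresponding board. Call the set of vertex pairs between two given blocks a \emph{cell}. If $b^2q\ll1$, each cell contains only a few edges of each graph, and the product graph is close to having independent edges. Its $\SNR$ is of order $ns^2(1-p)^2/b$. With $b$ almost as large as $q^{-1/2}$, this is small exactly in the range of Theorem~\ref{thm-main}-(ii). This computation is the origin of the exponent $1/3$.

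We need to run this construction backwards. The obvious attempt turns every edge $\{(u,x),(v,y)\}$ of a PDS instance into an edge $uv$ of $G_1$ and an edge $xy$ of $G_2$. Planted edges then become common edges, as they should. But the far more numerous background edges force $G_1$ and $G_2$ to have equal edge counts in each cell, which is a strong spurious correlation.

We remove it by building $G_2$ inside each cell as a union of exactly $J$ sparse random sets. Each edge $e$ of $G_1$ in the cell takes over one of the $J$ sets, which is made to contain the unknown pair $\pi(e)$ with a suitable extra probability. The other sets are pure noise. The background rate of $G_2$ then does not depend on $G_1$. The sets attached to edges of $G_1$ are simulated exactly from the PDS instance, by a construction related to the rejection kernels of \cite{HWX15,BBH18}.

It remains to ensure that the planted set is a rook placement. We place the nodes on the board at random, as in color coding \cite{AYZ95}. This succeeds with probability $2^{-O(n)}$, a loss that is negligible against $n^{\Omega(n)}$. Most trials give meaningless answers, so we also need a way to recognize the good one. It comes from an estimate on edge counts that holds for all vertex sets simultaneously.

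Section~\ref{sec-prelim} contains that estimate, Section~\ref{sec-reduction} constructs the reduction, and Section~\ref{sec-main} proves the two theorems. One routine union bound is left to the appendix.

\subsection{Notations}

Elements of $[n]$ are called \emph{vertices}, and elements of a PDS instance $\mathcal G$ are called \emph{nodes}. Algorithms are randomized, know the parameters of their problem, and have worst-case time bounds. They may draw Bernoulli variables with prescribed means; polynomially many bits of precision suffice everywhere.

\begin{itemize}
\item \emph{The parameters $q$ and $\vartheta$}. We write $q=ps$ and $\vartheta=p^{-1}-1$. Thus $s(1-p)=q\vartheta$ and $\Lambda=nq^2h(\vartheta)/\log n$.
\item \emph{The law $\mathcal P_\pi$}. This is the law of $(G_1,G_2)$ given $\pi^*=\pi$. For a pair $e=\{u,v\}$ let $\pi(e)=\{\pi(u),\pi(v)\}$. Under $\mathcal P_\pi$ we have $G_1\sim\mathbf G(n,q)$. Given $G_1$, the edges of $G_2$ are independent, and $\pi(e)$ is present with probability $s$ if $e\in E(G_1)$ and with probability
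\[
\beta_0=\frac{q(1-s)}{1-q}
\]
otherwise.
\item \emph{Random subsets}. A \emph{$\beta$-random subset} of a finite set $F$ contains each element independently with probability $\beta$. For $t\in F$, the law $\mathbf B(F,t;\beta,\gamma)$ is obtained by drawing a $\beta$-random subset and then, independently with probability $\gamma$, adding $t$.
\item \emph{Edge counts}. For node sets $U,W$, we let $e(U,W)$ be the number of ordered pairs $(u,w)\in U\times W$ that are adjacent in $\mathcal G$.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{A tail bound}

Since $h(x)=x^2\int_0^1\frac{1-y}{1+xy}\,dy$, the ratio $h(x)/x^2$ is decreasing on $(0,\infty)$. We also have the elementary bounds
\begin{equation}\label{eq-h}
\frac{x^2}{2+x}\le h(x)\le\min\Big\{\frac{x^2}2,\ x\log(1+x)\Big\}\,.
\end{equation}
We use Bennett's inequality \cite[Theorem 2.9]{BLM13} in the following form. If $X$ is a sum of independent Bernoulli variables and $\EE X\le M$, then for all $t>0$,
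\begin{equation}\label{eq-bennett}
\PP\big[|X-\EE X|\ge tM\big]\le2\exp(-Mh(t))\,.
\end{equation}

\subsection{Edge counts in the planted dense subgraph model}

Let $\mathcal G\sim\mathbf G(\Omega,S,\nu,\theta)$, where $|\Omega|=N$ and $S$ is any fixed $k$-set, and write $\mu=\theta\nu$. The next lemma is proved in Appendix~\ref{app-disc}.

\begin{lemma}\label{lem-disc}
For each $\eta\in(0,1)$ there is $C_1(\eta)\ge1$ with the following property. Suppose that $k\to\infty$, $N^{-2}\le\nu=o(1)$ and $k\nu h(\theta)\ge C_1(\eta)\log N$. Then, with probability $1-o(1)$, all $k$-sets $U,W\subset\Omega$ satisfy
\begin{equation}\label{eq-disc}
\big|e(U,W)-\nu k^2-\mu\,|U\cap S|\,|W\cap S|\big|\le\eta\mu k^2\,.
\end{equation}
\end{lemma}

This allows us to extract the planted set from any list with one informative member. The list may be arbitrarily long and may depend on $\mathcal G$ in any way.

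\begin{lemma}\label{lem-round}
Let $\delta'\in(0,1)$, and assume \eqref{eq-disc} for all $k$-sets with $\eta=\delta'/1000$. Given a list of $k$-sets, one of which contains at least $\delta'k$ nodes of $S$, we can find a $k$-set containing at least $0.99k$ nodes of $S$. The running time is $N^{O(1)}$ per member of the list.
\end{lemma}

\begin{proof}
For each $W$ in the list, let $U_W$ consist of the $k$ nodes with the most neighbors in $W$. We output the set $\widehat S$ among the $U_W$ that maximizes $e(U_W,U_W)$.

Let $W$ satisfy $|W\cap S|\ge\delta'k$. Since $e(U_W,W)\ge e(S,W)$, the estimate \eqref{eq-disc} gives
\[
|U_W\cap S|\,|W\cap S|\ge k\,|W\cap S|-2\eta k^2\,.
\]
Hence $|U_W\cap S|\ge0.998k$. Since $e(\widehat S,\widehat S)\ge e(U_W,U_W)$, a second use of \eqref{eq-disc} gives
\[
|\widehat S\cap S|^2\ge(0.998^2-2\eta)k^2\ge(0.99k)^2\,.\qedhere
\]
\end{proof}

\section{The reduction}\label{sec-reduction}

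In this section $[n]=V_1\sqcup\dots\sqcup V_m$ is a partition into blocks of size at most $b+1$, and $\Omega_0=\bigsqcup_iV_i\times V_i$. Our goal is the following.

\begin{proposition}\label{prop-kernel}
Let $J\ge1$ be an integer. Suppose that $s\le1/4$, $(b+1)^2q\le1$, $\theta\in(0,q^{-2}]$ and $\theta\ge16J^2\vartheta$. There is a randomized polynomial-time map $\Phi$, from graphs on $\Omega_0$ to pairs of graphs on $[n]$, with the following property. For every block-preserving permutation $\pi$, if $\mathcal G\sim\mathbf G(\Omega_0,S_\pi,q^2,\theta)$, then
\[
\operatorname{TV}\big(\operatorname{Law}(\Phi(\mathcal G)),\mathcal P_\pi\big)\le n^2\big((b+1)^2q\big)^J\,.
\]
\end{proposition}

The map $\Phi$ does not depend on $\pi$. Throughout the section we write $\nu=q^2$ and $\mu=\theta\nu$.

\subsection{Cells and rows}\label{subsec-rows}

For $i\le j$, the \emph{cell} of $(i,j)$ is the set of unordered pairs $\{u,v\}$ of distinct vertices with $u\in V_i$ and $v\in V_j$. It is \emph{diagonal} if $i=j$. The cells partition the set of all pairs. Each has at most $(b+1)^2$ elements and is mapped onto itself by $\pi$. Let $F(e)$ be the cell that contains $e$.

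Let $e=\{u,v\}$ and $f=\{x,y\}$ lie in the same cell. A \emph{witness} of $(e,f)$ is one of the node pairs $\{(u,x),(v,y)\}$ and $\{(u,y),(v,x)\}$, provided that both of its nodes lie in $\Omega_0$. There are two witnesses if the cell is diagonal, and one otherwise.

We define the \emph{row} $R_e\subset F(e)$ as follows. Put $f$ in $R_e$ if some witness of $(e,f)$ is an edge of $\mathcal G$. If the cell is not diagonal, also put $f$ in $R_e$ independently with probability $\nu$, in place of the missing witness.

A node pair witnesses at most one $(e,f)$. If $f\ne\pi(e)$, no witness of $(e,f)$ lies inside $S_\pi$, and if $f=\pi(e)$, exactly one does. Therefore the rows are independent and
\begin{equation}\label{eq-row}
R_e\sim\mathbf B\big(F(e),\pi(e);\nu',\mu\big)\,,\qquad \nu'=1-(1-\nu)^2\le2q^2\,.
\end{equation}

\subsection{Simulating one row}

Define $\beta$ and $\gamma$ by
\begin{equation}\label{eq-beta-gamma}
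(1-\beta)^J=1-\beta_0\,,\qquad(1-\beta_0)(1-\gamma)=1-s\,.
\end{equation}
Solving gives $\gamma=s(1-p)/(1-2ps+ps^2)$. Since $q\le s\le1/4$, we have $q/2\le\beta_0\le q$, and so
\begin{equation}\label{eq-param}
\frac q{2J}\le\beta\le q\,,\qquad0\le\gamma\le2q\vartheta\le\frac12\,.
\end{equation}

Fix a cell $F$ of size $\ell$ and an element $t\in F$. Let $Y^*$ equal a symbol $\bot$ with probability $1-q$, and otherwise be a set with law $\mathbf B(F,t;\beta,\gamma)$. Let $Y$ be obtained from $Y^*$ by replacing any set with more than $J$ elements by a second symbol $\dagger$. The heart of the reduction is that $Y$ can be produced from a row, exactly, without knowing $t$.

\begin{lemma}\label{lem-row}
There is a randomized polynomial-time procedure, not depending on $t$, which maps $R\sim\mathbf B(F,t;\nu',\mu)$ to a random variable with the law of $Y$.
\end{lemma}

\begin{proof}
For $f\in F$ we have
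\[
\PP[R=\{f\}]=\kappa_0+\kappa_1\mathbf 1\{f=t\}\,,\quad\text{where}\quad\kappa_0=\nu'(1-\mu)(1-\nu')^{\ell-1}\,,\quad\kappa_1=\mu(1-\nu')^{\ell-1}\,.
\]
Write $w(Z)=\beta^{|Z|}(1-\beta)^{\ell-|Z|}$. For $Z\subset F$ with $|Z|\le J$,
\begin{equation}\label{eq-target}
\PP[Y=Z]=q\,w(Z)\Big(1-\gamma+\frac\gamma\beta\,\mathbf 1\{t\in Z\}\Big)\,.
\end{equation}
The probabilities of $\bot$ and $\dagger$ do not depend on $t$.

We need two inequalities. First, $\ell\nu'\le2(b+1)^2q^2\le1/2$, so $\kappa_1\ge\mu/2$. By \eqref{eq-param} and $\theta\ge16\vartheta$,
\begin{equation}\label{eq-c1}
q\gamma\le2q^2\vartheta\le\mu/2\le\kappa_1\,.
\end{equation}
Second, $\kappa_0/\kappa_1\le\nu'/\mu\le2/\theta$. By \eqref{eq-param} and $\theta\ge16J^2\vartheta$,
\begin{equation}\label{eq-c2}
\frac{J\gamma\kappa_0}{\kappa_1}\le\frac{4Jq\vartheta}\theta\le\frac q{4J}\le\beta(1-\gamma)\,.
\end{equation}

The procedure has two phases.

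\smallskip
\noindent\emph{Phase 1.} If $R=\{f\}$ is a singleton, do the following with probability $q\gamma/\kappa_1$, which is at most one by \eqref{eq-c1}. Let $Z$ be the union of $\{f\}$ and a $\beta$-random subset of $F\setminus\{f\}$, and output $Z$ if $|Z|\le J$. In all other cases, go to Phase 2.

\smallskip
A given set $Z$ with $|Z|\le J$ is output in Phase 1 with probability
\begin{equation}\label{eq-phase1}
\sum_{f\in Z}\big(\kappa_0+\kappa_1\mathbf 1\{f=t\}\big)\,\frac{q\gamma}{\kappa_1}\,\frac{w(Z)}\beta
=q\,w(Z)\Big(\frac{|Z|\gamma\kappa_0}{\beta\kappa_1}+\frac\gamma\beta\,\mathbf 1\{t\in Z\}\Big)\,.
\end{equation}
The terms involving $t$ in \eqref{eq-target} and \eqref{eq-phase1} are identical. So the law of $Y$, minus the law of the Phase 1 output, is the measure $D$ given by $D(\bot)=1-q$, $D(\dagger)=\PP[Y=\dagger]$ and
\[
D(Z)=q\,w(Z)\Big(1-\gamma-\frac{|Z|\gamma\kappa_0}{\beta\kappa_1}\Big)\qquad\text{for }|Z|\le J\,.
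\]
This measure does not depend on $t$, and it is nonnegative by \eqref{eq-c2}. Its total mass equals the probability of reaching Phase 2.

\smallskip
\noindent\emph{Phase 2.} Output a sample from $D$, normalized to be a probability measure.

\smallskip
The output then has the law of $Y$. Since $D(Z)$ depends only on $|Z|$, Phase 2 runs in polynomial time.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-kernel}}

The map $\Phi$ is given in Algorithm~\ref{alg}.

\begin{algorithm}[h]
\caption{The map $\Phi$}\label{alg}
\begin{algorithmic}
\State \textbf{Input:} a graph $\mathcal G$ on $\Omega_0$.
\State Form the rows $R_e$. Apply Lemma~\ref{lem-row} to each row independently, obtaining $Y_e$.
\State Set $E(G_1)=\{e:Y_e\ne\bot\}$.
\State If some $Y_e=\dagger$, or some cell contains more than $J$ edges of $G_1$, \emph{abort} and return two empty graphs.
\For{each cell $F$}
\State Let $a=|E(G_1)\cap F|$, and draw $J-a$ independent $\beta$-random subsets of $F$.
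\State Let $E(G_2)\cap F$ be the union of these subsets and the $a$ sets $Y_e$, $e\in E(G_1)\cap F$.
\EndFor
\State \textbf{Output:} $(G_1,G_2)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Proposition~\ref{prop-kernel}]
By \eqref{eq-row} and Lemma~\ref{lem-row}, the variables $Y_e$ are independent. We may realize them as the truncations of independent variables $Y_e^*$, where $Y_e^*$ has the law of $Y^*$ with $F=F(e)$ and $t=\pi(e)$. In particular, the graph $G_1$ with edge set $\{e:Y_e^*\ne\bot\}$ has law $\mathbf G(n,q)$.

We define an auxiliary graph $G_2'$. In each cell with at most $J$ edges of $G_1$, follow the loop of Algorithm~\ref{alg} with $Y_e^*$ in place of $Y_e$. In every other cell, sample independently from the conditional law of $G_2$ given $G_1$ under $\mathcal P_\pi$. Using the same noise sets in both constructions, we have $\Phi(\mathcal G)=(G_1,G_2')$ unless the algorithm aborts.

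We claim that $(G_1,G_2')\sim\mathcal P_\pi$. Condition on $G_1$; different cells are then independent. In a cell $F$ with at most $J$ edges of $G_1$, the set $E(G_2')\cap F$ is a union of exactly $J$ independent $\beta$-random subsets of $F$, together with each element $\pi(e)$, $e\in E(G_1)\cap F$, added independently with probability $\gamma$. Thus the pairs in $F$ are present independently, and by \eqref{eq-beta-gamma},
\[
\PP\big[\pi(e)\notin E(G_2')\mid G_1\big]=(1-\beta)^J(1-\gamma)^{\mathbf 1\{e\in E(G_1)\}}=
\begin{cases}1-s\,,&e\in E(G_1)\,,\\ 1-\beta_0\,,&e\notin E(G_1)\,.\end{cases}
\]
This proves the claim.

It remains to bound the probability of aborting. If $Y_e=\dagger$, then a $\beta$-random subset of $F(e)$ has at least $J$ elements. Since $\beta\le q$, this has probability at most $((b+1)^2q)^J$. The same bound holds for the probability that a given cell contains more than $J$ edges of $G_1$. There are at most $n^2/2$ pairs and at most $n^2/2$ nonempty cells, so a union bound completes the proof.
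\end{proof}

\section{Proof of the main results}\label{sec-main}

\subsection{Proof of Theorem~\ref{thm-reduction}}

We have $n^{\varepsilon/4}/2\le b\le\sqrt n$ for large $n$, so $[n]$ can be partitioned into blocks of size $b$ or $b+1$. Let $\Omega_0$ be the corresponding board, and let $\Omega$ be the disjoint union of $r$ copies of $\Omega_0$. This is a board with $k=rn$ and $kb\le N\le k(b+1)\le n^2$.

Set $\delta'=\delta/r$, $\eta=\delta'/1000$ and $C_0=2C_1(\eta)$. By \eqref{eq-theta} we have $k\nu h(\theta)\ge C_1(\eta)\log N$, and also $N^{-2}\le\nu=o(1)$. So Lemma~\ref{lem-disc} applies, whatever the planted set is. Moreover $(b+1)^2q\le n^{-\varepsilon/2}$ and $J\ge6/\varepsilon$, so Proposition~\ref{prop-kernel} applies with error at most $1/n$.

We first prove item (ii), and then remove the promise.

\begin{proof}[Proof of Theorem~\ref{thm-reduction}-(ii)]
Given a graph $\mathcal G$ on $\Omega$, we build a list $\mathcal L(\mathcal G)$ of $k$-sets by doing the following for each of the $r$ copies of $\Omega_0$. Apply $\Phi$ to the subgraph induced on that copy, obtaining $(G_1,G_2)$. Draw a uniform permutation $\sigma\in\operatorname S_n$, and run the $\delta$-solver on $(G_1,\sigma(G_2))$. For each $\widehat\pi$ that it returns, take the set
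\[
\big\{\big(u,\sigma^{-1}\widehat\pi(u)\big):u\in[n]\big\}\cap\Omega_0
\]
in that copy, enlarge it arbitrarily to a $k$-subset of $\Omega$, and add it to the list.

Fix a rook placement $S$, and let $\mathcal G\sim\mathbf G(\Omega,S,\nu,\theta)$. Inside a given copy, $S$ has the form $S_\pi$ for a block-preserving $\pi\in\operatorname S_n$. By Proposition~\ref{prop-kernel}, the triple $(\sigma\circ\pi,G_1,\sigma(G_2))$ is within total variation distance $1/n$ of $\mathcal P^*$. So with probability at least $\delta-1/n$, some $\widehat\pi$ agrees with $\sigma\circ\pi$ on at least $\delta n$ vertices. The corresponding set contains at least $\delta n=\delta'k$ nodes of $S$. The $r$ copies are independent, and therefore
\begin{equation}\label{eq-list}
\PP\big[\exists\,W\in\mathcal L(\mathcal G):|W\cap S|\ge\delta'k\big]\ge1-(1-\delta+1/n)^r\ge1-e^{-6}-o(1)\,.
\end{equation}
We now apply Lemma~\ref{lem-round} to $\mathcal L(\mathcal G)$. By Lemma~\ref{lem-disc} and \eqref{eq-list}, it succeeds with probability at least $0.99$ for large $n$. The list has at most $rT$ members, so the running time is $n^{O(1)}T$.
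\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-reduction}-(i)]
Let $\mathcal G$ be an instance of $\operatorname{PDS}(N,k,\nu,\theta)$, and condition on its planted set $S$. If $\varphi:[N]\to\Omega$ is a uniform bijection, then $\varphi(S)$ is a uniform $k$-subset of $\Omega$. The number of rook placements is the product of the factorials of the block sizes, which is at least $(b/e)^k$. Hence
\[
\PP\big[\varphi(S)\text{ is a rook placement}\big]\ge\frac{(b/e)^k}{\binom Nk}\ge\Big(\frac b{e^2(b+1)}\Big)^k\ge(2e^2)^{-k}\,.
\]
Draw $\lceil n(2e^2)^k\rceil$ independent bijections $\varphi$. For each of them, compute the list $\mathcal L(\varphi(\mathcal G))$ and pull it back to $[N]$. Then apply Lemma~\ref{lem-round}, in the graph $\mathcal G$, to the concatenation of all these lists. The running time is $2^{O(n)}T$.

With probability at least $1-e^{-n}$, one of the bijections sends $S$ to a rook placement. Condition on all the bijections, and let $\varphi$ be the first such one. This conditioning does not involve the edges of $\mathcal G$, so $\varphi(\mathcal G)\sim\mathbf G(\Omega,\varphi(S),\nu,\theta)$ and \eqref{eq-list} applies to this trial. The other trials only add members to the list, which does not affect Lemma~\ref{lem-round}. Together with Lemma~\ref{lem-disc}, this gives success probability at least $1-e^{-6}-o(1)\ge0.99$.
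\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that a $\delta$-solver exists for infinitely many $n$, and restrict attention to those $n$. Take $J,r,C_0,k,\nu,b,N$ as in Theorem~\ref{thm-reduction}. Define $\theta_1$ by $nq^2h(\theta_1)=C_0\log n$, and let
\[
\theta=\max\{16J^2\vartheta,\ \theta_1\}\,.
\]
Then \eqref{eq-theta} holds. We check the other hypotheses of Theorem~\ref{thm-reduction}, and that the resulting PDS parameters are subcritical.

Let $x>0$ satisfy $nq^2h(x)=O(\log n)$. If $x\le1$, then \eqref{eq-h} gives $nq^2x^2=O(\log n)$. If $x>1$, it gives $nq^2x=O(\log n)$, and hence $nq^2x^2=O(\log^2n/(nq^2))$. Our range of $q$ implies $q^{1/2}\le n^{-\varepsilon/2}$ and $nq^{3/2}\ge n^{3\varepsilon/2}$. So in both cases
\begin{equation}\label{eq-x}
nq^2x^2=O\big(n^{-\varepsilon/2}\log^2n\big)\cdot q^{-1/2}\,.
\end{equation}
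This applies to $x=\theta_1$. It also holds for $x=\vartheta$: in item (i) because $nq^2h(\vartheta)=\Lambda\log n$, and in item (ii) directly by assumption. Therefore \eqref{eq-x} holds for $x=\theta$.

It follows that $q\theta\le n^{-1/2}q^{-1/4}\le n^{-1/3}$ for large $n$. Thus $\theta\le q^{-2}$ and $s=q+q\vartheta\le q+q\theta=o(1)$, so Theorem~\ref{thm-reduction} applies.

Next, $n^{\varepsilon/4}/2\le b\le n^{1/3}$ and $b\le N/k\le b+1$. Hence $N^{2/3}\le k\le N^{1-c}$ for some $c>0$ and all large $n$. By \eqref{eq-x} and the choice of $b$,
\[
\SNR=\frac{k^2\theta^2q^2}N\le\frac{r\,nq^2\theta^2}b=O\big(n^{-\varepsilon/4}\log^2n\big)\,.
\]
Since $\log N\asymp\log n$, the sequence is subcritical.

In item (ii), a polynomial-time solver now contradicts Conjecture~\ref{conj-rook}, by Theorem~\ref{thm-reduction}-(ii).

In item (i), the monotonicity of $h(x)/x^2$ gives $h(16J^2\vartheta)\le256J^4h(\vartheta)$, so
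\[
I=\frac{r\,nq^2h(\theta)}{\log N}\le r\max\{256J^4\Lambda,\ C_0\}=O(1)\,.
\]
By Theorem~\ref{thm-reduction}-(i), a solver with running time $n^{o(n)}$ solves PDS in time $2^{O(n)}n^{o(n)}=N^{o(k)}$. This contradicts Conjecture~\ref{conj-exp}.
\end{proof}

\appendix
\section{Deferred proof in Section~\ref{sec-prelim}}\label{app-disc}

\begin{proof}[Proof of Lemma~\ref{lem-disc}]
Take $C_1=\max\{192/\eta^2,\ 6/h(\eta/8)\}$. Write $\mathcal G=\mathcal G_0\cup\mathcal G_1$, where $\mathcal G_0$ is the background graph and $\mathcal G_1$ is the graph on $S$. Let $e_0$ and $e_1$ be their edge counts. Fix an ordering of $\Omega$. Each count $e_i(U,W)$ splits into the pairs with $u<w$ and those with $u>w$, and each of these two halves is a sum of independent Bernoulli variables.

\smallskip
\noindent\emph{The background graph.} Each half of $e_0(U,W)$ has mean at most $\nu k^2$. We apply \eqref{eq-bennett} with $t=\eta\theta/8$ and use $h(\eta\theta/8)\ge\eta^2h(\theta)/64$. A given half deviates from its mean by more than $\eta\mu k^2/8$ with probability at most
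\[
2\exp\big(-\eta^2\nu k^2h(\theta)/64\big)\le2N^{-3k}\,.
\]
There are at most $N^{2k}$ pairs $(U,W)$, so with probability $1-o(1)$ no such deviation occurs. Also $|\EE e_0(U,W)-\nu k^2|\le\nu k=\mu k^2/(k\theta)$. This is $o(\mu k^2)$, because \eqref{eq-h} gives $\theta^2\ge2h(\theta)\ge1/k$.

\smallskip
\noindent\emph{The planted graph.} By \eqref{eq-h} and $\theta\le1/\nu\le N^2$,
\[
\mu k\ge\frac{k\nu h(\theta)}{\log(1+\theta)}\ge\frac{C_1}3\,.
\]
For $U',W'\subset S$, each half of $e_1(U',W')$ has mean at most $\mu k^2$. By \eqref{eq-bennett}, it deviates from its mean by more than $\eta\mu k^2/8$ with probability at most $2\exp(-\mu k^2h(\eta/8))\le2e^{-2k}$. There are only $4^k$ pairs $(U',W')$, so with probability $1-o(1)$ no such deviation occurs. Also $\EE e_1(U',W')$ differs from $\mu|U'||W'|$ by at most $\mu k$.

\smallskip
\noindent\emph{Common edges.} The expected number of edges in both $\mathcal G_0$ and $\mathcal G_1$ is at most $\nu\mu k^2$. Since $\nu=o(1)$, Markov's inequality shows that there are $o(\mu k^2)$ of them with probability $1-o(1)$.

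\smallskip
The count $e(U,W)$ differs from $e_0(U,W)+e_1(U\cap S,W\cap S)$ by at most twice the number of common edges. Adding up, the left-hand side of \eqref{eq-disc} is at most $(\eta/2+o(1))\mu k^2$ for all $U$ and $W$.
\end{proof}

\end{document}
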